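\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Ho}{\mathrm H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\bt}[1]{b^{(2)}_{#1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}

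\title{A short proof of virtual dimension drop for RFRS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fisher's theorem that a RFRS group of finite type virtually maps onto $\Z$ with a kernel of smaller cohomological dimension exactly when its top $\ell^2$-Betti number is zero. In dimension two, this characterises the finitely generated RFRS groups that are virtually free-by-cyclic. The proof works over every field and includes the refinement in which the kernel is also of type $\FP_m$. It does not appeal to the structure theorems of Kielak or Okun--Schreve for the Linnell division ring, and it uses no Novikov or Malcev--Neumann rings. Instead, we retract a large enough subring of the division ring onto the group algebra, and use the retraction to split the top boundary map.
\end{abstract}

\maketitle

\section{Introduction}

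Vanishing $\ell^2$-Betti numbers have strong structural consequences for the residually finite rationally solvable (RFRS) groups of Agol \cite{Ago08}. Kielak proved that a nontrivial finitely generated RFRS group with $\bt1(G)=0$ virtually maps onto $\Z$ with finitely generated kernel \cite{Kie20}, and Fisher extended this to higher finiteness properties \cite{Fis24}. In the top degree, vanishing controls the dimension of the kernel. Kielak and Linton proved the following theorem for hyperbolic virtually compact special groups \cite{KL24}, and Fisher proved it in general. The free kernel of a free-by-cyclic group is allowed to have infinite rank.

\begin{mainthm}[{\cite[Theorem A]{Fis26}}]\label{thm:A}
For a finitely generated RFRS group $G$, being virtually free-by-cyclic is equivalent to having $\cd_\Q(G)\leqslant 2$ and $\bt2(G)=0$.
\end{mainthm}

This is a consequence of a result that holds in all dimensions and over all fields. The Betti numbers $\bt n(G;k)$ are computed with coefficients in the Hughes-free division ring $\D$ of $k[G]$, and are the usual $\ell^2$-Betti numbers when $k=\Q$ (see Section~\ref{sec:prelims}).

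\begin{mainthm}[{\cite[Theorems E and 3.6]{Fis26}}]\label{thm:B}
Let $k$ be a field and $G$ a nontrivial finitely generated RFRS group. Suppose that $k$ has a projective resolution $0\to P_n\to\dots\to P_0\to k\to 0$ over $k[G]$ in which $P_n$ or $P_{n-1}$ is finitely generated. Then these conditions are equivalent:
\begin{enumerate}
\item $\bt n(G;k)=0$;
\item some finite-index subgroup of $G$ maps onto $\Z$ with kernel $N$ satisfying $\cd_k(N)\leqslant n-1$;
\item some finite-index subgroup of $G$ maps onto $\Z$ with kernel $N$ satisfying $\hd_k(N)\leqslant n-1$.
\end{enumerate}
Suppose that they hold, that $G$ is of type $\FP_m(k)$, and that $\bt j(G;k)=0$ for all $j\leqslant m$. Then the kernel in \textnormal{(2)} can also be taken to be of type $\FP_m(k)$.
\end{mainthm}

The purpose of this article is to give a simpler proof of these theorems.

\subsection{Summary of the proof}

The proof in \cite{Fis26} passes from $\ell^2$-cohomology to the Novikov cohomology of a finite-index subgroup, and from there to the cohomology of the kernel. Most of the difficulty is in the first passage. It rests on Kielak's theorem that finitely many elements of $\D$ can be represented over the Novikov rings of a finite-index subgroup \cite[Theorem 4.13]{Kie20}, extended to all fields in \cite[Appendix]{JZ21}. Okun and Schreve gave a simpler route to such representations \cite{OS25}, by exhausting $\D$ with iterated invariant Malcev--Neumann rings and then comparing these with Novikov rings. The later dimension drop theorems of Fisher--Klinge \cite{FK24} and Fisher--S\'anchez-Peralta \cite{FS26}, which concern larger classes of groups and of quotients, build on their construction.

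We replace both passages, including the representation theorem, by the following statement.

\begin{mainthm}\label{thm:C}
Let $k$ be a field, $G$ a nontrivial finitely generated RFRS group, and $\Sigma\subseteq\D$ a finite set. There are a finite-index subgroup $H\leqslant G$, an epimorphism $H\to\Z$ with kernel $N$, a subring $\A\subseteq \D$ containing $k[G]\cup\Sigma$, and a retraction of left $k[N]$-modules
\[
r\colon\A\to k[G].
\]
Moreover, for each $b\in k[G]$, the set $\{r(sb)-r(s)b : s\in\A\}$ lies in a finitely generated $k[N]$-submodule of $k[G]$.
\end{mainthm}

The dimension drop follows at once. If $\bt n(G;k)=0$, then the top boundary map has a left inverse over $\D$. Applying $r$ gives a left inverse over $k[N]$, so the resolution can be shortened. The last sentence of Theorem~\ref{thm:C} is needed only for type $\FP_m(k)$.

When $G=\Z$, the map $r$ is familiar. A rational function is uniquely the sum of a Laurent polynomial and a function that vanishes at $0$ and is regular at $\infty$, and $r$ returns the polynomial. In general, the orders of vanishing at $0$ and $\infty$ are replaced by functions $v_f$ and $v_{-f}$ on $\D$, where $f\colon G\to\Q$ extends a character of $H$. We need only show that the elements of $\A$ can be approximated by elements of $k[G]$ with respect to both. The main point is that $f$ is defined on all of $G$, and is perturbed on the individual cosets of $H$ as well as on $H$ itself. For a suitable $f$, right multiplication by a given element is then monomial to leading order, and is inverted by long division. Everything takes place inside $\D$, so there are no rings of series to construct or compare.

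Apart from standard facts on Ore domains and group homology, we quote only the existence of $\D$, its relation to $\ell^2$-Betti numbers, and the Stallings--Swan theorem. The proof in \cite{Fis26} uses these as well.

\subsection{Acknowledgments}

Several ideas below come from earlier work. Perturbing a character down the RFRS chain goes back to Agol \cite{Ago08}. Combining this with an induction on inversions in $\D$, and with valuations on $\D$, is due to Kielak \cite{Kie20}; see also \cite[Appendix]{JZ21}. That leading coefficients eventually lie in the group algebra, and then become units, is also the mechanism of \cite{OS25}, the work closest to ours, which in turn credits Eizenbud and Lichtman \cite{EL87}. Our heights are valuations on the free $k[H]$-module $k[G]$ in the sense of Bieri and Renz \cite{BR88}. Splicing expansions in two opposite directions underlies Ranicki's finite domination criterion \cite{Ran95}, and also the proof of \cite[Theorem 3.5]{Fis26}, for which Fisher credits a simplification by Jaikin-Zapirain; see also \cite{Fis25}. The contribution here is the direct argument for Proposition~\ref{prop:dense} and its use through the retraction $r$.

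\section{Preliminaries}\label{sec:prelims}

We fix a field $k$ and a nontrivial finitely generated RFRS group $G$. Resolutions consist of left modules.

\subsection{Division rings}

For a division ring $\D\supseteq k[G]$ and a subgroup $L\leqslant G$, let $\D_L$ be the division subring generated by $k[L]$. One calls $\D$ \emph{Hughes-free} if $\D=\D_G$ and the following holds: whenever $M\leqslant G$ is finitely generated, $L\trianglelefteq M$, and $M/L=\langle tL\rangle\cong\Z$, the powers of $t$ are left linearly independent over $\D_L$. The condition then holds for all $M$, because a linear relation involves only finitely many elements of $L$.

A Hughes-free division ring exists for every residually (locally indicable amenable) group \cite[Corollary 1.3]{JZ21}, hence for $G$, and it is unique \cite{Hug70}. From now on $\D$ denotes this ring, and
\[
\bt n(G;k)=\dim_\D \Ho_n(G;\D).
\]
For $k=\Q$, the ring $\D$ is the Linnell ring of $G$ and $\bt n(G;\Q)=\bt n(G)$; see \cite{Lin93,JLA20} and \cite[Chapter 10]{Luc02}.

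\begin{lem}\label{lem:ore}
Let $L\trianglelefteq M\leqslant G$ with $M/L$ finitely generated free Abelian. Then the sum $S=\sum_{x\in L\backslash M}\D_L\,x$ is direct, and $S$ is a left and right Ore domain with division ring of fractions $\D_M$.
\end{lem}

\begin{proof}
Lift a basis of $M/L$ to $M$ and adjoin the lifts to $\D_L$ one at a time, together with their inverses. By Hughes-freeness, each step is a skew Laurent polynomial extension. So the sum is direct and $S$ is a Noetherian domain, hence an Ore domain. Its ring of fractions is a division subring of $\D_M$ containing $k[M]$, so it equals $\D_M$.
\end{proof}

\subsection{RFRS}

By definition, $G$ has a chain $G=G_0\geqslant G_1\geqslant\cdots$ of finite-index subgroups with trivial intersection such that
\[
K_i:=\ker\bigl(G_i\to \Ho_1(G_i;\Q)\bigr)\leqslant G_{i+1}\qquad\text{for all } i.
\]
Passing to normal cores preserves these conditions, so we take every $G_i$, and hence every $K_i$, to be normal in $G$. Put $K_{-1}=G$. Then $K_i\leqslant K_{i-1}\leqslant G_i$ for $i\geqslant0$, and $G_i/K_i$ and its subgroup $K_{i-1}/K_i$ are finitely generated free Abelian. In particular, $G$ is residually poly-$\Z$ and torsion-free. If $K_0$ were equal to $G$, the chain would be constant. So there is a nonzero homomorphism $G\to\Q$, and it is nonzero on every $G_i$.

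Fix a set $T_i$ of representatives for $G_i\backslash G$, and define subrings of $\D$ by
\[
S_i=\sum_{x\in K_i\backslash G_i}\D_{K_i}\,x\quad\subseteq\quad R_i=\sum_{x\in K_i\backslash G}\D_{K_i}\,x .
\]

\begin{lem}\label{lem:denominator}
The sum defining $R_i$ is direct. Every finite set $\Sigma\subseteq\D$ has a \emph{denominator} of level $i$, that is, a nonzero $q\in S_i$ with $q\Sigma\subseteq R_i$.
\end{lem}

\begin{proof}
For directness, apply Lemma~\ref{lem:ore} to each step of $K_i\leqslant\dots\leqslant K_{-1}=G$. Next, $\sum_{t\in T_i}\D_{G_i}t$ is a domain of finite left dimension over $\D_{G_i}$. It is therefore a division ring, and so equals $\D$. Write the elements of $\Sigma$ in this form, and take a common left denominator in $S_i$ for the coefficients.
\end{proof}

\subsection{Finiteness properties}

We refer to \cite{Bie81} for type $\FP_m(k)$ and the dimensions $\hd_k\leqslant\cd_k$. The two dimensions agree for groups of type $\FP(k)$, and each grows by at most one in an extension with quotient $\Z$. By Serre's theorem, a torsion-free group has the same $\cd_k$ as its finite-index subgroups. The Stallings--Swan theorem says that a torsion-free group with $\cd_k\leqslant1$ is free \cite{Sta68,Swa69}. The following standard criterion is used only for the last assertion of Theorem~\ref{thm:B}.

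\begin{lem}\label{lem:FP}
Let $N$ be a group and $C_\bullet$ a projective resolution of $k$ over $k[N]$. Suppose that $\id_{C_\bullet}$ is chain homotopic to a map $\varphi$ such that $\varphi(C_j)$ lies in a finitely generated submodule for each $j\leqslant m$. Then $N$ is of type $\FP_m(k)$.
\end{lem}

\begin{proof}
The hypothesis passes to any other projective resolution along a homotopy equivalence. Suppose inductively that $N$ is of type $\FP_{j-1}(k)$, where $1\leqslant j\leqslant m$. We may then assume that $C_0,\dots,C_{j-1}$ are finitely generated. Write $\id-\varphi=\partial\eta+\eta\partial$, and let $E\subseteq C_j$ be a finitely generated submodule containing $\varphi(C_j)$. For $c\in C_j$ we have $\partial c=\partial\varphi c+\partial\eta\partial c$. Hence $\partial C_j=\partial(E+\eta C_{j-1})$ is finitely generated, and $N$ is of type $\FP_j(k)$.
\end{proof}

\section{Proof of the main result}

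\begin{defn}[Heights]
A \emph{height of level $i$} is a function $f\colon G\to\Q$ with
\[
f(hx)=f(h)+f(x)\qquad\text{for all } h\in G_i,\ x\in G.
\]
\end{defn}

A height consists of a homomorphism $G_i\to\Q$ and an arbitrary value on one representative of each nontrivial coset of $G_i$. So the heights of level $i$ form a finite-dimensional $\Q$-vector space $V_i$, which we give the Euclidean topology, and $V_i\subseteq V_{i+1}$. Each $f\in V_i$ is constant on the cosets of $K_i$ and takes its values in a cyclic subgroup of $\Q$.

Let $f\in V_i$. For $p=\sum_{x\in K_i\backslash G} c_xx\in R_i$, put $v_f(p)=\min\{f(x):c_x\neq0\}$, with $v_f(0)=\infty$. If $q\in S_i$ and $p\in R_i$ are nonzero, then so is the product of their parts of lowest height. Hence $v_f(qp)=v_f(q)+v_f(p)$. We extend $v_f$ to $s\in\D$ by
\[
v_f(s)=v_f(qs)-v_f(q),\qquad\text{where $q$ is a denominator of $s$.}
\]
This is well defined, since two denominators have a common nonzero left multiple in $S_i$. For nonzero $s,s'\in\D$ we write
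\[
s\sim_f s'\quad\text{if}\quad v_f(s-s')>v_f(s),
\]
meaning that $s$ and $s'$ agree to leading order.

\begin{lem}\label{lem:val}
Let $s,s'\in\D$, let $d\in\D_{G_i}^\times$, and let $f\in V_i$.
\begin{enumerate}
\item $v_f(s+s')\geqslant\min\{v_f(s),v_f(s')\}$ and $v_f(ds)=v_f(d)+v_f(s)$.
\item There is $\lambda\geqslant 0$ such that $v_f(ws)\geqslant v_f(w)-\lambda$ for all $w\in\D$.
\item Regarding $f$ as a height of level $i+1$ does not change $v_f$. If $s\neq0$, then $f\mapsto v_f(s)$ is continuous on $V_i$.
\item If $f$ avoids a finite set of linear hyperplanes depending on $d$, then $hd\sim_f c$ for some $h\in G_i$ and $c\in\D_{K_i}^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For the inequality, use a common denominator. If $d\in S_i$ and $q$ is a denominator of $ds$, then $qd$ is a denominator of $s$, and the equality follows from the definition. The general case follows by writing $d$ as a fraction.

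(2) By (1), we may multiply $w$ by a denominator. So assume that $w=\sum_{t\in T_i}q_tt$ with $q_t\in S_i$. Then
\[
v_f(w)=\min_t\,\bigl(v_f(q_t)+f(t)\bigr)\quad\text{and}\quad v_f(ws)\geqslant\min_t\,\bigl(v_f(q_t)+v_f(ts)\bigr).
\]
Take $\lambda\geqslant f(t)-v_f(ts)$ for all $t\in T_i$.

(3) We have $S_{i+1}\subseteq S_i$ and $R_{i+1}\subseteq R_i$, so a denominator of level $i+1$ is one of level $i$. The two definitions agree on $R_{i+1}$, because collecting terms by cosets of $K_i$ causes no cancellation. As a function of $f$, the number $v_f(s)$ is a difference of two minima of finitely many linear forms.

(4) Write $d=q\inv p$ with $p,q\in S_i$. Distinct cosets of $K_i$ in $G_i$ have equal height only for $f$ in a hyperplane. Off finitely many such hyperplanes, $p$ and $q$ have unique terms $p_0$ and $q_0$ of lowest height. By (1), the identity
\[
d-q_0\inv p_0=q\inv(p-p_0)+q\inv(q_0-q)q_0\inv p_0
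\]
gives $d\sim_f q_0\inv p_0$. Finally, $q_0\inv p_0$ has the form $h\inv c$.
\end{proof}

By (1), $\sim_f$ is an equivalence relation, it is preserved by left multiplication by $\D_{G_i}^\times$, and $d\sim_f d'$ implies $dy\sim_f d'y$ for $d,d'\in\D_{G_i}^\times$ and $y\in G$. By (3), each relation $s\sim_f s'$ is an open condition on $f$. We will also use that, for $b\in k[G]$, $c\in\D_{K_i}^\times$ and $y\in G$,
\begin{equation}\label{eq:part}
b\sim_f cy\quad\Longrightarrow\quad cy\text{ is the part of $b$ supported on }K_iy .
\end{equation}
Indeed, if $v_f(b-cy)>f(y)$, then $b-cy\in R_i$ has no component in $\D_{K_i}y$.

Give $\D$ the metric $2^{-v_f(s-s')}$. Let $\C_f$ be the closure of $k[G]$, and put
\[
\A_f=\{s\in\D : k[G]\,s\subseteq\C_f\}.
\]
Right multiplication is continuous by (2), so $s\in\A_f$ if and only if $\C_f\,s\subseteq\C_f$. Therefore $\A_f$ is a subring of $\D$ with $k[G]\subseteq\A_f\subseteq\C_f$. Long division gives a test for invertibility in it.

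\begin{lem}\label{lem:division}
Let $a\in\A_f$ be nonzero. If for every $y\in G$ there is $b_y\in k[G]$ with $b_ya\sim_f y$, then $a\inv\in\A_f$.
\end{lem}

\begin{proof}
Given a nonzero $w\in\C_f$, choose $\sum\alpha_yy\in k[G]$ with $w\sim_f\sum\alpha_yy$, and put $b=\sum\alpha_yb_y$. Every $y$ with $\alpha_y\neq0$ has $f(y)\geqslant v_f(w)$, so $v_f(w-ba)>v_f(w)$. Also $w-ba\in\C_f$, so the step can be repeated. The finite values of $v_f$ lie in a cyclic subgroup of $\Q$, so the remainders tend to zero. Thus $w$ is in the closure of $k[G]a$, and by continuity $wa\inv\in\C_f$.
\end{proof}

The next proposition is the core of the argument.

\begin{prop}\label{prop:dense}
For every finite set $\Sigma\subseteq\D$ there are $i\geqslant0$ and $f\in V_i$, not identically zero on $G_i$, such that $\Sigma\subseteq\A_f\cap\A_{-f}$.
\end{prop}

\begin{proof}
Since $k[G]$ generates $\D$ as a division ring, there are $a_1,\dots,a_l\in\D^\times$ such that each $a_j$ lies in the ring generated by $k[G]$ and $a_1\inv,\dots,a_{j-1}\inv$, and $\Sigma$ lies in the ring generated by $k[G]$ and all the $a_j\inv$.

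\smallskip
\emph{Step 1: choosing the heights.} We construct heights $f_i\in V_i$, nonzero on $G_i$, with the following property. For each $a\in\{a_1,\dots,a_l\}$, each sign $\varepsilon=\pm1$ and each $y\in G$, there are $x_i(y)\in G$ and $c_i(y)\in\D_{K_i}^\times$ such that
\begin{equation}\label{eq:lead}
x_i(y)\,a\ \sim_{\varepsilon f_i}\ c_i(y)\,y .
\end{equation}
We suppress the dependence of $x_i$ and $c_i$ on $a$ and $\varepsilon$. To start, put $f_{-1}=0$, $x_{-1}(y)=1$ and $c_{-1}(y)=ay\inv$, so that the two sides of \eqref{eq:lead} are equal.

Suppose that stage $i-1$ is complete. Only finitely many of its relations \eqref{eq:lead} have $y\in T_i$, and these remain true on a neighbourhood of $f_{i-1}$ in $V_i$. The RFRS condition gives $c_{i-1}(y)\in\D_{K_{i-1}}\subseteq\D_{G_i}$, so Lemma~\ref{lem:val}(4) applies to these elements. Choose $f_i$ in the neighbourhood, off the resulting hyperplanes, and off the proper subspace of heights that vanish on $G_i$. For each $a$, $\varepsilon$ and $y\in T_i$ we obtain $h\in G_i$ and $c_i(y)\in\D_{K_i}^\times$ with
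\begin{equation}\label{eq:next}
h\,c_{i-1}(y)\ \sim_{\varepsilon f_i}\ c_i(y).
\end{equation}
Then \eqref{eq:lead} holds with $x_i(y)=hx_{i-1}(y)$. We extend it to the whole coset $G_iy$ by setting
\begin{equation}\label{eq:conj}
x_i(gy)=g\,x_i(y),\qquad c_i(gy)=g\,c_i(y)\,g\inv\qquad(g\in G_i).
\end{equation}

\smallskip
\emph{Step 2: inverting.} Fix $\varepsilon$. The elements that lie in $\A_{\varepsilon f_i}$ for all large $i$ form a ring containing $k[G]$. We show that if $a\in\{a_1,\dots,a_l\}$ belongs to this ring, then so does $a\inv$. By induction the ring then contains every $a_j\inv$, and hence $\Sigma$. As this holds for both signs, the proposition will follow with $f=f_i$ for large $i$.

Suppose that $a\in\A_{\varepsilon f_i}$ for all $i\geqslant i_0$. Then $x_{i_0}(y)a\in\C_{\varepsilon f_{i_0}}$, so it agrees to leading order with an element of $k[G]$. By \eqref{eq:lead} and \eqref{eq:part}, $c_{i_0}(y)\in k[G]$ for every $y$. By \eqref{eq:conj}, there are only finitely many of these elements up to conjugation. The $K_i$ are normal and intersect trivially, so there is $i_1\geqslant i_0$ for which every $c_{i_0}(y)$ is \emph{separated}: it lies in $k[G]$, and its support meets each coset of $K_{i_1}$ at most once.

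An element stays separated when we translate it, discard some of its terms, or conjugate it by an element of $G$. By \eqref{eq:next}, \eqref{eq:part} and \eqref{eq:conj}, these operations produce the $c_i(y)$ from the $c_{i-1}(y)$, provided that the latter lie in $k[G]$. By induction, $c_i(y)$ is separated for all $i\geqslant i_0$ and all $y$.

For $i\geqslant i_1$, the support of $c_i(y)$ lies in $K_i\leqslant K_{i_1}$, so it is a single element. Thus $c_i(y)$ is a unit of $k[K_i]$, and \eqref{eq:lead} becomes
\[
\bigl(c_i(y)\inv x_i(y)\bigr)\,a\ \sim_{\varepsilon f_i}\ y\qquad\text{for all }y\in G.
\]
Lemma~\ref{lem:division} now gives $a\inv\in\A_{\varepsilon f_i}$ for all $i\geqslant i_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $i$ and $f$ from Proposition~\ref{prop:dense}. Put $H=G_i$, $N=\ker(f|_H)$ and $\A=\A_f\cap\A_{-f}$. Then $H/N\cong\Z$. By Lemma~\ref{lem:val}(1),
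\[
W=\{w\in\D : v_f(w)>0\text{ and }v_{-f}(w)\geqslant0\}
\]
is a left $k[N]$-submodule of $\D$. An element of $k[G]\cap W$ is supported both on $\{f>0\}$ and on $\{f\leqslant0\}$, so $k[G]\cap W=0$.

Given $s\in\A$, choose $b_\pm\in k[G]$ with $v_{\pm f}(s-b_\pm)>0$. Let $b_0\in k[G]$ agree with $b_+$ on $\{f\leqslant0\}$ and with $b_-$ on $\{f>0\}$. Then $v_f(b_+-b_0)>0$ and $v_{-f}(b_--b_0)\geqslant0$, so $s-b_0\in W$. Hence $\A\subseteq k[G]\oplus W$, and we let $r$ be the projection to $k[G]$.

For $b\in k[G]$ and $s\in\A$, we have
\[
r(sb)-r(s)b=\bigl(s-r(s)\bigr)b-\bigl(sb-r(sb)\bigr)\in Wb+W.
\]
By Lemma~\ref{lem:val}(2), there is $\lambda$ depending only on $b$ such that $v_{\pm f}\geqslant-\lambda$ on $Wb+W$. So $r(sb)-r(s)b$ is supported on $\{|f|\leqslant\lambda\}$, which is a finite union of cosets $Nx$.
\end{proof}

We can now prove the main theorem. We apply $r$ to vectors one coordinate at a time, and write $\otimes$ for $\otimes_{k[G]}$.

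\begin{proof}[Proof of Theorem~\ref{thm:B}]
Note that $n\geqslant1$, since $G$ is infinite.

(1) $\Rightarrow$ (2). Condition (1) says that $\partial\colon\D\otimes P_n\to\D\otimes P_{n-1}$ is injective. We first check, as in \cite[Lemma 3.1]{JL25}, that $P_n$ is finitely generated. Under either hypothesis, $\D\otimes P_n$ is finite-dimensional. So if we realise $P_n$ as a summand of a free module, it lies in the span of finitely many basis vectors, and it is a summand of that span.

Choose $\iota\colon P_n\to k[G]^l$ and $\pi\colon k[G]^l\to P_n$ with $\pi\iota=\id$, and realise $P_{n-1}$ as a summand of a free module $F$. The image $\partial(P_n)$ involves only finitely many basis vectors of $F$. By linear algebra, there is a $\D$-linear map $\beta\colon\D\otimes F\to\D^l$ that kills all the other basis vectors and satisfies $\beta\partial=\iota$ on $P_n$. Apply Theorem~\ref{thm:C} to a finite set $\Sigma$ containing the matrix entries of $\beta$. Then $\beta(F)\subseteq\A^l$, the map $\pi r\beta\colon P_{n-1}\to P_n$ is $k[N]$-linear, and
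\[
\pi r\beta\partial=\pi r\iota=\pi\iota=\id .
\]
So $P_{n-1}/\partial P_n$ is projective over $k[N]$. It is the top term of a projective resolution of $k$ of length $n-1$, which proves (2).

(2) $\Rightarrow$ (3). This holds because $\hd_k\leqslant\cd_k$.

(3) $\Rightarrow$ (1). We use the standard localisation argument (compare \cite[Lemma 3.4]{Fis26}). Let $H$ be the finite-index subgroup, and let $S\cong\D_N\otimes_{k[N]}k[H]$ be the Ore domain that Lemma~\ref{lem:ore} assigns to $N\trianglelefteq H$. As $\D$ is a vector space over the ring of fractions of $S$, it is flat over $S$. With Shapiro's lemma this gives
\[
\Ho_n(H;\D)\cong\D\otimes_S\Ho_n(H;S)\cong\D\otimes_S\Ho_n(N;\D_N)=0 .
\]
The map $s\mapsto\sum_{t\in H\backslash G}st\inv\otimes t$ embeds the right $k[G]$-module $\D$ in $\D\otimes_{k[H]}k[G]$. The functor $\Ho_n(G;-)$ is left exact, because $P_\bullet$ has length $n$. So $\Ho_n(G;\D)$ embeds in $\Ho_n(G;\D\otimes_{k[H]}k[G])\cong\Ho_n(H;\D)=0$.

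For the last assertion, let $C_\bullet$ be a free resolution of $k$ over $k[G]$ that is finitely generated in degrees at most $m$. The complex $\D\otimes C_\bullet$ is exact in these degrees. So there are $\D$-linear maps $\sigma\colon\D\otimes C_j\to\D\otimes C_{j+1}$, for $j\leqslant m$, with $\partial\sigma+\sigma\partial=\id$ in degrees at most $m$. Include their finitely many nonzero entries in the set $\Sigma$ above.

Define a $k[N]$-linear map $\tau$ to be $r\sigma$ on $C_j$ for $j\leqslant m$ and zero in higher degrees, and put $\varphi=\id-\partial\tau-\tau\partial$. On $C_j$ with $j\leqslant m$ we have $\id=r\partial\sigma+r\sigma\partial$, and therefore
\[
\varphi=(r\partial-\partial r)\sigma .
\]
Only finitely many basis vectors occur in $\sigma(C_j)$. So each coordinate of $\varphi(c)$, for $c\in C_j$, is a sum of terms $r(sb)-r(s)b$, where $s\in\A$ and $b$ belongs to a fixed finite set of entries of $\partial$. By Theorem~\ref{thm:C}, $\varphi(C_j)$ lies in a finitely generated $k[N]$-module. Lemma~\ref{lem:FP} shows that $N$ is of type $\FP_m(k)$.
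\end{proof}

\begin{rem}
\begin{enumerate}
\item The last two paragraphs of the proof do not use $P_\bullet$. They therefore also reprove the theorem of \cite{Kie20,Fis24} that, for $G$ of type $\FP_m(k)$, vanishing of $\bt j(G;k)$ for all $j\leqslant m$ gives a virtual map onto $\Z$ with kernel of type $\FP_m(k)$.
\item The splitting argument also proves the Novikov criterion \cite[Theorems D and 3.5]{Fis26}, for any group $\Gamma$, ring $R$ and nonzero character $\chi\colon\Gamma\to\R$. Let $P_\bullet$ be a projective resolution of $R$ of length $n$ with $P_n$ finitely generated, and choose $\iota$ and $\pi$ as above. If $\Ho^n(\Gamma;\widehat{R[\Gamma]}{}^{\pm\chi})=0$, then $\iota=\beta_\pm\partial$ for some maps $\beta_\pm\colon P_{n-1}\to(\widehat{R[\Gamma]}{}^{\pm\chi})^l$. Add the terms of $\beta_+$ with $\chi\leqslant0$ to the terms of $\beta_-$ with $\chi>0$. The result is an $R[\ker\chi]$-linear map to $R[\Gamma]^l$, and its composite with $\pi$ splits $\partial$. Hence $\cd_R(\ker\chi)<n$.
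\end{enumerate}
\end{rem}

We finish by deducing the two forms of the theorem stated in the introduction of \cite{Fis26}. The first is Theorem E of that article.

\begin{cor}
Let $G$ be a nontrivial RFRS group of type $\FP_{n-1}(k)$ with $\cd_k(G)=n$. Then the three conditions of Theorem~\ref{thm:B} are equivalent, and remain so when the inequalities in \textnormal{(2)} and \textnormal{(3)} are replaced by equalities.
\end{cor}

\begin{proof}
If $n=1$, then $G$ is free, and each condition says that $G\cong\Z$. If $n\geqslant2$, then $G$ is finitely generated, and $k$ has a projective resolution of length $n$ with $P_0,\dots,P_{n-1}$ finitely generated. So Theorem~\ref{thm:B} applies. When (1) holds, its proof shows that $P_n$ is finitely generated too, so the finite-index subgroup $H$ in (2) is of type $\FP(k)$. Then
\[
n=\cd_k(H)=\hd_k(H)\leqslant\hd_k(N)+1\leqslant\cd_k(N)+1\leqslant n. \qedhere
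\]
\end{proof}

Theorem~\ref{thm:A} is the case $k=\Q$ of the second.

\begin{cor}
A finitely generated RFRS group $G$ is virtually free-by-cyclic if and only if $\cd_k(G)\leqslant2$ and $\bt2(G;k)=0$.
\end{cor}

\begin{proof}
We may assume that $G$ is nontrivial. If $\cd_k(G)\leqslant2$, then $k$ has a projective resolution of length $2$ with $P_1$ finitely generated, so Theorem~\ref{thm:B} applies with $n=2$. If also $\bt2(G;k)=0$, it provides a kernel with $\cd_k(N)\leqslant1$, which is free by the Stallings--Swan theorem.

Conversely, suppose that $G$ is virtually free-by-cyclic. Then some finite-index subgroup maps onto $\Z$ with free kernel; if the cyclic quotient is finite, use a free subgroup of finite index. So $\cd_k(G)\leqslant2$ by Serre's theorem, and $\bt2(G;k)=0$ by Theorem~\ref{thm:B}.
\end{proof}

\begin{thebibliography}{JLA20}

\bibitem[Ago08]{Ago08} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

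\bibitem[Bie81]{Bie81} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, London, 1981.

\bibitem[BR88]{BR88} R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[EL87]{EL87} A.~Eizenbud and A.~I. Lichtman, \emph{On embedding of group rings of residually torsion free nilpotent groups into skew fields}, Trans. Amer. Math. Soc. \textbf{299} (1987), 373--386.

\bibitem[Fis24]{Fis24} S.~P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. \textbf{160} (2024), 2203--2227.

\bibitem[Fis25]{Fis25} S.~P. Fisher, \emph{Novikov cohomology, finite domination, and cohomological dimension}, arXiv:2510.14796.

\bibitem[Fis26]{Fis26} S.~P. Fisher, \emph{On the cohomological dimension of kernels of maps to $\Z$}, Geom. Topol. \textbf{30} (2026), 373--388; arXiv:2403.18758.

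\bibitem[FK24]{FK24} S.~P. Fisher and K.~Klinge, \emph{Dimension drop in residual chains}, arXiv:2410.08153.

\bibitem[FS26]{FS26} S.~P. Fisher and P.~S\'anchez-Peralta, \emph{On the top-dimensional $L^2$-Betti number of residually poly-$\Z$ groups}, arXiv:2601.18594.

\bibitem[Hug70]{Hug70} I.~Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. \textbf{23} (1970), 181--188.

\bibitem[JZ21]{JZ21} A.~Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~74.

\bibitem[JL25]{JL25} A.~Jaikin-Zapirain and M.~Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. (2) \textbf{201} (2025), 909--959.

\bibitem[JLA20]{JLA20} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020), 1741--1793.

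\bibitem[Kie20]{Kie20} D.~Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem[KL24]{KL24} D.~Kielak and M.~Linton, \emph{Virtually free-by-cyclic groups}, Geom. Funct. Anal. \textbf{34} (2024), 1580--1608.

\bibitem[Lin93]{Lin93} P.~A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem[L\"uc02]{Luc02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, Berlin, 2002.

\bibitem[OS25]{OS25} B.~Okun and K.~Schreve, \emph{Orders and fibering}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/870; arXiv:2403.16102.

\bibitem[Ran95]{Ran95} A.~Ranicki, \emph{Finite domination and Novikov rings}, Topology \textbf{34} (1995), 619--632.

\bibitem[Sta68]{Sta68} J.~R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. (2) \textbf{88} (1968), 312--334.

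\bibitem[Swa69]{Swa69} R.~G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\end{thebibliography}

\end{document}
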